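\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\af}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sym}{\mathrm{Sym}}
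\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Nm}{\mathrm{Nm}}

\title{Milnor-Witt cohomology and undecidable lifting problems\\ for Stiefel varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove two undecidability results for vector bundles on smooth affine varieties. Firstly, we reduce Hilbert's tenth problem over $\bQ$ to the following question: given a unimodular row of length five over a smooth $\bQ$-algebra of dimension five, is it the first row of a unimodular $3\times 5$ matrix?

Secondly, we construct a single smooth affine fivefold over $\bQ$ on which no algorithm decides whether a vector bundle of rank three has a nowhere vanishing section. On suitable varieties of higher dimension, the same holds in every larger odd rank.

In both cases, a computation with Euler classes in Milnor-Witt cohomology turns the solutions of a Diophantine equation into algebraic sections.
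\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the limits of obstruction theory for unimodular matrices and projective modules. Let $V_k(\af^n)$ be the Stiefel variety of $k\times n$ matrices of rank $k$. A morphism from an affine variety $Z$ to $V_l(\af^n)$ is a unimodular (i.e.\ right invertible) $l\times n$ matrix over $\cO(Z)$. To lift it along the projection
\[
V_k(\af^n)\to V_l(\af^n)
\]
is to add $k-l$ rows to the matrix, or equivalently to split off a trivial summand of rank $k-l$ from its kernel. The \emph{splitting problem} asks the last question for an arbitrary vector bundle.

Much is known when the rank of the bundle is close to $\dim Z$. A trivial line bundle splits off if the rank exceeds the dimension \cite{serre}. For smooth $Z$ and rank $\dim Z$, the obstruction is the top Chern class over an algebraically closed field \cite{murthy}, and an Euler class in Milnor-Witt cohomology in general \cite{morel}. Rank $\dim Z-1$ is treated in \cite{af,abh} over algebraically closed fields, and the real case is studied in \cite{afl}. The existence of sections of the projections themselves was studied by Raynaud \cite{raynaud}. Over polynomial rings, every lifting problem has a solution, which can be found by an algorithm \cite{ls}.

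One might hope that this theory extends to an effective criterion in all ranks. We show that it does not. For $n\leq 4$ and $l\geq 1$, each lifting problem either is always solvable or is equivalent to completion to an invertible matrix. Our first result deals with the next case.

\begin{theorem}[Theorem \ref{StiefelMain}]\label{IntroA}
There is an algorithm which, given a polynomial $\Phi$ in several variables with integer coefficients, produces a smooth affine fivefold $Z$ over $\bQ$ and a unimodular $2\times 5$ matrix $\mathbf{A}$ over $\cO(Z)$ for which the following are equivalent:
\begin{enumerate}
\item $\Phi$ has a rational zero;
\item $\mathbf{A}$ lifts along $V_3(\af^5)\to V_2(\af^5)$;
\item the first row of $\mathbf{A}$ lifts along $V_3(\af^5)\to V_1(\af^5)$.
\end{enumerate}
Over $\cO(Z)\otimes\bQ(i)$, the matrix $\mathbf{A}$ can always be completed to an invertible matrix.
\end{theorem}

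The recent preprint \cite{h10q} proves that no algorithm decides whether a polynomial with integer coefficients has a rational zero. By that result, both lifting problems are undecidable, and so is the splitting problem for stably free modules of rank three. This is our only use of \cite{h10q}. If we allow bundles which are not stably free, then Matiyasevich's theorem suffices, and the variety can be fixed once and for all.

\begin{theorem}[Theorem \ref{SplitMain} and Corollary \ref{SplitCor}]\label{IntroB}
Let $c\geq 2$ be even. There is a smooth affine variety $Z_c$ over $\bQ$, with $\dim Z_2=5$ and $\dim Z_c=2c+5$ for $c\geq 4$, such that for each $n>c$ no algorithm decides whether a vector bundle of rank $n$ on $Z_c$ has a trivial summand of rank $n-c$. The same holds if we ask for such a summand after extending scalars to a fixed formally real field.
\end{theorem}

The parity condition is visible in Peng's computation of the $\eta$-inverted Milnor-Witt cohomology of $V_k(\af^n)$ \cite{peng}. All generators have odd degree except for a class $\gamma_{n-k}$, which is present exactly when $n-k$ is even, and which has square zero for $k<n$. The relation $\gamma_{n-k}^2=0$ is a quadratic equation, and it is the source of our Diophantine problems.

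In topology, this mechanism is known. \v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'inek and Wagner proved that the extension problem for maps to an even sphere is undecidable \cite{ckmvw}. Manin and Weinberger used the equation $e^2=p_{c/2}$ between the Euler and Pontryagin classes to prove undecidability results for immersions in even codimension \cite{mw}. We follow their idea to obtain a solution from a section. The converse is the main difficulty in algebraic geometry. Polynomial approximation replaces a continuous section by an algebraic one only after the variety has been shrunk, in a way that depends on the solution. We need one variety, constructed without knowing any solution, on which every solution gives an algebraic section.

In the first part of the article we work over $\bQ(i)$. We construct varieties of $\af^1$-cohomological dimension at most two whose divisor classes satisfy prescribed quadratic relations. On these, an identity between Milnor-Witt Euler classes forces a bundle of rank two to decompose. In the second part, we use the Hopf map to turn such a decomposition into a section of a bundle of rank three over $\bQ$, and we lower the dimension to five by Nash's approximation method. We then choose the equations and prove the two theorems.

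Our arguments give no information when the complement has odd rank, where related topological problems are decidable \cite{vokrinek,manin}. They also need real points, which leaves the following question.

\begin{question}
Is the splitting problem decidable for smooth affine varieties over a finite field, or over $\overline{\bQ}$?
\end{question}

\subsection*{Notations and conventions}

We set $K=\bQ(i)\subset\bC$. For a $\bQ$-variety $Z$, we write $\Nm:\Pic(Z_K)\to\Pic(Z)$ for the norm.

\paragraph*{Cohomology.}
Sheaf cohomology is taken in the Nisnevich topology, and singular cohomology has integer coefficients. A class in $\CH^j(X)$ and its image in $\rH^{2j}(X(\bC))$ are denoted by the same letter. We will use that complex vector bundles of a given rank $\geq2$ on a CW complex of dimension $\leq 4$ are classified by $c_1$ and $c_2$.

\paragraph*{Shrinking.}
Let $C$ be a closed subset of an affine $\bQ$-scheme $W$ of finite type. Inverting the sum of the squares of generators of its ideal gives an affine open subset of $W\setminus C$ containing all real points of $W\setminus C$. We call this \emph{shrinking $W$ away from $C$}.

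\paragraph*{Algorithms.}
Affine varieties are given by equations, morphisms by polynomials, and vector bundles by idempotent matrices. Semi-algebraic sets and maps are defined over the real algebraic numbers.

\section{Computations on Bundles of Rank Two}

\subsection{Recollections on $\SL_2$-bundles}

The space $B\SL_2$ is $\af^1$-simply connected, with $\pi_2^{\af^1}(B\SL_2)\cong\KMW_2$ \cite{morel}. Its first Postnikov stage assigns to every $\SL_2$-bundle $V$ on a smooth $K$-variety $X$ an Euler class
\[
\theta(V)\in\rH^2(X,\KMW_2).
\]
The image of the universal class generates $\rH^2(B\SL_2,\KM_2)=\mathrm{Hom}(\KMW_2,\KM_2)=\bZ$, as does $c_2$. We choose the sign so that $\theta(V)$ maps to $c_2(V)$ in $\rH^2(X,\KM_2)=\CH^2(X)$.

\begin{lemma}\label{euler}
Let $X$ be a smooth affine $K$-variety.
\begin{enumerate}
\item If $\xi,\xi'\in\rH^2(X,\KMW_2)$ have the same image in $\CH^2(X)$, then $2\xi=2\xi'$.
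\item For a line bundle $L$, we have $\theta(L^2\oplus L^{-2})=4\,\theta(L\oplus L^{-1})$.
\item Let $X=U_0\cup U_1$ be an open cover, and let $V(g)$ be glued from trivial bundles by $g:U_0\cap U_1\to\SL_2$. Then $\theta(V(gg'))=\theta(V(g))+\theta(V(g'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $\KMW_2\to\KM_2$ is the sheaf $\mathbf{I}^3$. It is a module over the Witt ring of $K$, in which $2=0$. This proves (1).

For (2), the bundle $L$ is pulled back from $\cO(1)$ on some $\bP^n$ with $n\geq 3$. We have $\rH^2(\bP^n,\KMW_2)\cong\bZ$ \cite[\S 11]{fasel}. The map from this group to $\CH^2(\bP^n)=\bZ$ is non-zero on $\theta(\cO(1)\oplus\cO(-1))$, hence injective. The formula therefore follows from the corresponding one for $c_2$.

For (3), let $\sigma\in\rH^1(\SL_2,\KMW_2)$ be obtained by looping the universal class. Up to a universal sign, $\theta(V(g))$ is the Mayer-Vietoris boundary of $g^*\sigma$. Since $\sigma$ is a loop map, $(gg')^*\sigma=g^*\sigma+g'^*\sigma$.
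\end{proof}

We call a smooth $K$-variety $X$ \textbf{thin} if $\rH^j(X,\mathbf{M})=0$ for all $j\geq 3$ and all strictly $\af^1$-invariant sheaves $\mathbf{M}$. If $X$ is thin and $\mathcal{Y}$ is $\af^1$-simply connected, the Postnikov tower of $\mathcal{Y}$ gives a bijection
\begin{equation}\label{postnikov}
[X,\mathcal{Y}]_{\af^1}\cong\rH^2(X,\pi_2^{\af^1}(\mathcal{Y})).
\end{equation}
Indeed, the homotopy sheaves are strictly $\af^1$-invariant \cite{morel}, so the groups governing existence and uniqueness of lifts to the higher stages vanish. For smooth affine $X$, the set $[X,B\SL_2]_{\af^1}$ classifies $\SL_2$-bundles \cite[\S 4]{ahw}. We obtain the following lemma.

\begin{lemma}\label{classify}
On a thin affine variety, two $\SL_2$-bundles with the same class $\theta$ are isomorphic.
\end{lemma}

\subsection{Bundles on the four-sphere}

Let $D\supset K$ be the algebra of Hamilton quaternions over $\bQ$, and let $D_0$ be the space of pure quaternions. Consider the $\bQ$-variety
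\[
Q_4=\{(w,z)\in D\times\af^1 \mid w\bar w=z(1-z)\}.
\]
Its real locus is a sphere $S^4$, which is a deformation retract of $Q_4(\bC)$. Regarding $D$ as a right $K$-vector space, we identify $D\otimes K$ with $M_2(K)$. The equation then becomes $\det w=z(1-z)$.

Let $\Pi\subset Q_{4,K}$ be the plane on which $z=1$ and the first column of $w$ vanishes. Collapsing its complement is an $\af^1$-weak equivalence $Q_{4,K}\to\bP^1\wedge\bP^1$ \cite{adf}. Hence $\Pic(Q_{4,K})=0$, and
\[
\omega:=-[\Pi]
\]
generates both $\CH^2(Q_{4,K})\cong\bZ$ and $\rH^4(S^4)$.

\begin{lemma}\label{mapToSphere}
If $X$ is thin and affine, then every class in $\CH^2(X)$ is of the form $f^*\omega$ for a morphism $f:X\to Q_{4,K}$.
\end{lemma}

\begin{proof}
The space $\bP^1\wedge\bP^1$ is $\af^1$-simply connected with $\pi_2^{\af^1}=\KMW_2$ \cite{morel}, and its fundamental class maps to $\pm\omega$. The map $\rH^2(X,\KMW_2)\to\CH^2(X)$ is surjective because $\rH^3(X,\mathbf{I}^3)=0$. Thus \eqref{postnikov} gives the required homotopy class. Every homotopy class from a smooth affine variety to $Q_{4,K}$ is represented by a morphism \cite[\S 4.2]{ahw}.
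\end{proof}

Cover $Q_4$ by $U_0=\{z\neq0\}$ and $U_1=\{z\neq1\}$. On the intersection, $\delta=w^2/(w\bar w)$ is a quaternion of norm one. For $m\geq1$ we define two bundles:
\begin{itemize}
\item $V_m=V(\delta^{2m})$, an $\SL_2$-bundle on $Q_{4,K}$;
\item $E_m$, the bundle of rank three on $Q_4$ glued from two trivial bundles with fiber $D_0$ by conjugation with $\delta^{2m}$.
\end{itemize}

The bundle $E_m$ is computable from $m$. Indeed, let $G_{ij}$ be its transition matrices, put $\alpha_0=z^{4m}$ and $\alpha_1=(1-z)^{4m}$, and choose $u_0,u_1\in\bQ[z]$ with $u_0\alpha_0^2+u_1\alpha_1^2=1$. The block matrix $(\alpha_i\alpha_ju_jG_{ij})_{i,j}$ is a regular idempotent $6\times6$ matrix with image $E_m$.

\begin{lemma}\label{chern}
We have $c_2(V(\delta))=-2\omega$ and $c_2(V_m)=-4m\omega$. On $S^4$, the bundle $V_m$ is an $\SU(2)$-bundle with adjoint bundle $E_m$, and $p_1(E_m)=16m\omega$.
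\end{lemma}

\begin{proof}
The bundle glued by the matrix $w\in\GL_2$ has a section equal to the first column of $w$ on $U_0$ and to the first basis vector on $U_1$. It vanishes transversally along $\Pi$, so this bundle has $c_2=-\omega$.

The Mayer-Vietoris boundary $\partial$ from $K_1$ to $K_0$ is additive. It kills the scalar $w\bar w=z(1-z)$, which is a product of units on $U_0$ and $U_1$. Hence $\partial[\delta^n]=2n\,\partial[w]$. As the Picard group is zero, $c_2$ is additive on $K_0$, and the first two formulas follow. The statement on $S^4$ follows from the definitions and the identity $p_1(\mathrm{ad}\,V)=-4c_2(V)$.
\end{proof}

The next lemma lets us pass from $K$ to $\bQ$. The section it provides has no zeros at the complex points either.

\begin{lemma}\label{hopf}
Let $\varphi:Z\to Q_4$ be a morphism of $\bQ$-varieties. If $\varphi_K^*V_m$ has a line subbundle $L$ with $\Nm(L)$ trivial, then $\varphi^*E_m$ has a nowhere vanishing section.
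\end{lemma}

\begin{proof}
The direct image of $\varphi_K^*V_m$ on $Z$ is glued from two copies of $D\otimes\cO_Z$ by left multiplication with $\delta^{2m}$, and $K\otimes\cO_Z$ acts on the right. The Hopf map $h(v)=vi\bar v$ takes values in $D_0\otimes\cO_Z$ and satisfies
\[
h(gv)=g\,h(v)\,g^{-1}\quad(g\bar g=1),\qquad h(v\lambda)=\lambda\bar\lambda\,h(v)\quad(\lambda\in K\otimes\cO_Z).
\]
Locally on $Z$, the module $L$ is free of rank one over $K\otimes\cO_Z$. Applying $h$ to local generators therefore defines a linear map $\Nm(L)\to\varphi^*E_m$.

We check that this map is non-zero at each geometric point. There we may identify $D$ with the $2\times2$ matrices and $i$ with a non-zero multiple of $\mathrm{diag}(1,-1)$. A generator $v=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of the subbundle $L$ has two non-zero columns. Up to a non-zero scalar,
\[
h(v)=\begin{bmatrix}ad+bc&-2ab\\2cd&-ad-bc\end{bmatrix}.
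\]
The elements $ab$, $ad+bc$, $cd$ are the coefficients of the non-zero polynomial $(a+cT)(b+dT)$, so $h(v)\neq0$.
\end{proof}

\subsection{Thin varieties with prescribed relations}

Let $\Lambda=\bZ^r$, and let $\Sym^2\Lambda$ be the part of degree two of its symmetric algebra. The following construction uses the Bruhat decomposition as a cellular structure, in the manner of Morel and Sawant \cite{ms}.

\begin{proposition}\label{thin}
From a subgroup $\mathcal{R}\subset\Sym^2\Lambda$ one can compute a thin affine $K$-variety $X$ with a morphism to $B=(\bP^2_K)^r$. Writing $L_\lambda$ for the pull-back of $\lambda\in\Lambda=\Pic(B)$, it has the following properties.
\begin{enumerate}
\item The map $\Sym^2\Lambda\to\CH^2(X)$, $\lambda\mu\mapsto c_1(L_\lambda)c_1(L_\mu)$, is surjective and kills $\mathcal{R}$.
\item Let $M$ be a compact smooth $5$-manifold with boundary which has the homotopy type of a complex of dimension $\leq4$. Suppose that $\rH^2(M)=\Lambda$ and that the cup product kills $\mathcal{R}$. Then there is a continuous map $g:M\to X(\bC)$ with $g^*c_1(L_\lambda)=\lambda$ for all $\lambda$.
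\end{enumerate}
\end{proposition}

\begin{proof}
We have $\CH^2(B)=\Sym^2\Lambda$. Choose finitely many non-zero generators $\rho=\sum_t\lambda_t\mu_t$ of $\mathcal{R}$, and for each of them consider the bundles on $B$
\[
F_\rho=\bigoplus_t(L_{\lambda_t}\oplus L_{\mu_t}),\qquad F'_\rho=\bigoplus_t(L_{\lambda_t+\mu_t}\oplus\cO).
\]
They have the same rank and the same first Chern class, and $c_2(F_\rho)-c_2(F'_\rho)=\rho$. Let $X_1$ be the fiber product over $B$ of the schemes $\mathrm{Isom}(F_\rho,F'_\rho)$. It is open in a vector bundle over $B$, and $F_\rho\cong F'_\rho$ on it. So (1) holds for $X_1$.

Ordering the summands gives complete flags in $F_\rho$ and $F'_\rho$. We stratify $X_1$ by the standard cells of $B$ together with the relative positions of these flags. Locally on $B$, this is the product of the cell decomposition of $B$ with the Bruhat decompositions of some general linear groups. Hence the closure of a stratum is a union of strata. Since line bundles on the cells of $B$ are trivial, each stratum $T$ is of the form $\af^a\times\Gm^b$. Let $X_2\subset X_1$ be the open union of the strata of codimension $\leq2$.

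Vector bundles on $T$ are trivial \cite{swan}. If $T$ has codimension $e$, homotopy purity therefore identifies the $j$-th cohomology of a strictly $\af^1$-invariant sheaf $\mathbf{M}$ with supports in $T$ with $\rH^{j-e}(T,\mathbf{M}_{-e})$, where $\mathbf{M}_{-e}$ is the $e$-fold contraction. This group vanishes for $j>e$, by $\af^1$-invariance and the formula
\[
\rH^*(U\times\Gm,\mathbf{M})=\rH^*(U,\mathbf{M})\oplus\rH^*(U,\mathbf{M}_{-1}).
\]
The localization sequences now show that $X_2$ is thin.

To make it affine we use Jouanolou's device. Replace each factor of $B$ by the variety of idempotent $3\times3$ matrices of rank one. The pull-back $X_1'$ of $X_1$ is affine. Let $h_1,\ldots,h_n$ define the preimage of $X_1\setminus X_2$, which is given by explicit rank conditions, and set
\[
X=\Big\{\sum_i h_it_i=1\Big\}\subset X_1'\times\af^n.
\]
The map $X\to X_2$ is a composite of two Zariski locally trivial fibrations in affine spaces. Thus $X$ is thin and satisfies (1).

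For (2), cellular approximation gives a map $M\to B(\bC)$ inducing the identity of $\Lambda$. The pull-backs of $F_\rho$ and $F'_\rho$ have the same Chern classes and are therefore isomorphic. So the map lifts to $X_1(\bC)$. The complement of $X_2(\bC)$ has real codimension at least six, and general position moves the lift into $X_2(\bC)$. Finally, it lifts to $X(\bC)$ because the fibers are contractible.
\end{proof}

\section{Computations on Real Fivefolds}

\subsection{Models of a quadratic system}

Let $q_0,\ldots,q_s$ be integral quadratic forms on $\Lambda=\bZ^r$, and let $N\in\{0,16\}$. We set
\[
A=\bZ/N\oplus\bZ^s,\qquad a=(2,0,\ldots,0)\in A,
\]
and we define $\beta:\Sym^2\Lambda\to A$ by
\[
\beta(\lambda\mu)=\big(q_j(\lambda+\mu)-q_j(\lambda)-q_j(\mu)\big)_{0\leq j\leq s}.
\]
In particular $\beta(\lambda^2)=(2q_j(\lambda))_j$. We call $(q_0,\ldots,q_s;N)$ a \textbf{quadratic system} if $a$ lies in the image of $\beta$. Let $X$ be the variety of Proposition \ref{thin} for $\mathcal{R}=\ker\beta$. A \textbf{model} of the system consists of the following data.

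\begin{enumerate}
\item[(M1)] A smooth irreducible affine fivefold $Z$ over $\bQ$, morphisms
\[
\varphi:Z\to Q_4,\qquad \psi:Z_K\to X,\qquad f:X\to Q_{4,K},
\]
and a homotopy $Z_K\times\af^1\to Q_{4,K}$ from $f\psi$ to $\varphi_K$.
\item[(M2)] Trivializations of $\Nm(\psi^*L_\lambda)$ for $\lambda$ in the standard basis of $\Lambda$.
\item[(M3)] If $N=16$, trivializations of $\varphi^*E_1\oplus\cO^2$ on $Z$ and of $\varphi^*E_1$ on $Z_K$.
\item[(M4)] A finite simplicial complex $Y$ of dimension $\leq4$, a continuous semi-algebraic map $\iota:Y\to Z(\bR)$, and identifications $\rH^2(Y)=\Lambda$ and $\rH^4(Y)=A$ under which the cup product is $\beta$ and
\[
\iota^*\psi^*c_1(L_\lambda)=\lambda,\qquad \iota^*\varphi^*\omega=a.
\]
\end{enumerate}

The aim of this section is the following theorem.

\begin{theorem}\label{model}
Every quadratic system has a model, and there is an algorithm which finds one.
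\end{theorem}

Before proving it, we show that in a model every solution gives a section.

\begin{proposition}\label{section}
Fix a model, and let $m\geq1$. If $\beta(y^2)=ma$ for some $y\in\Lambda$, then $\varphi^*E_m$ has a nowhere vanishing section.
\end{proposition}

\begin{proof}
Consider the maps
\[
\Sym^2\Lambda/\ker\beta\longrightarrow\CH^2(X)\xrightarrow{\ \iota^*\psi^*\ }\rH^4(Y)=A.
\]
The first is surjective, and the composite is the injection induced by $\beta$. So the second is injective. It sends $f^*\omega$ to $a$, by (M1) and (M4). Writing $L=L_y$, we conclude that
\[
c_1(L)^2=m\,f^*\omega\quad\text{in }\CH^2(X).
\]
By Lemma \ref{chern}, the classes $m\,\theta(f^*V(\delta))$ and $2\,\theta(L\oplus L^{-1})$ therefore have the same image in $\CH^2(X)$. The three parts of Lemma \ref{euler} give
\[
\theta(f^*V_m)=2m\,\theta(f^*V(\delta))=4\,\theta(L\oplus L^{-1})=\theta(L^2\oplus L^{-2}).
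\]
Hence $f^*V_m\cong L^2\oplus L^{-2}$ by Lemma \ref{classify}. Vector bundles on $Z_K\times\af^1$ are extended from $Z_K$ \cite{lindel}, so the homotopy in (M1) yields
\[
\varphi_K^*V_m\cong\psi^*L^2\oplus\psi^*L^{-2}.
\]
The norm of $\psi^*L^2$ is trivial by (M2), and Lemma \ref{hopf} applies.
\end{proof}

\subsection{A manifold with prescribed cup product}

\begin{lemma}\label{manifold}
There is a compact connected smooth $5$-manifold with boundary $M$, homotopy equivalent to a finite complex of dimension $\leq4$, such that $\rH^2(M)=\Lambda$, $\rH^4(M)=A$, and the cup product is $\beta$.
\end{lemma}

\begin{proof}
Write $q_j=\sum_{t\in T_j}\ell_t\ell'_t$, where the $\ell_t,\ell'_t$ are integral linear forms and the index sets $T_j$ are disjoint. Let $\Sigma_j$ be the connected sum of copies of $S^2\times S^2$ indexed by $T_j$, and let $S_t,S'_t$ be the two standard spheres in the $t$-th copy. Put $M_j=\Sigma_j\times[0,1]$. We place the $S_t$ at level $0$ and the $S'_t$ at level $1$. They are then disjoint spheres in $\partial M_j$ with trivial normal bundles.

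If $N>0$, we modify $M_0$. Remove $N$ open balls from $\Sigma_0$, away from these spheres, to get $\Sigma_0^\circ$. Identify each boundary component with $S^3$, preserving orientations. Let $M_0$ be obtained by gluing $\Sigma_0^\circ\times[0,1]$ to $S^3\times D^2$, where $\partial\Sigma_0^\circ\times[0,1]$ is identified with the product of $S^3$ and $N$ disjoint arcs in $\partial D^2$. Up to homotopy, $M_0$ is $\Sigma_0^\circ$ with all its boundary spheres identified to a single $S^3$. Collapsing this sphere gives $\Sigma_0$ with $N$ points identified. The exact sequence of the pair $(M_0,S^3)$ shows that $\rH^2(M_0)=\rH^2(\Sigma_0)$ and $\rH^4(M_0)=\bZ/N$, and that the cup product is the intersection form modulo $N$.

Take the disjoint union of the $M_j$ and of $r$ copies of $S^2\times D^3$, and let $C_i$ be the sphere $S^2\times\{\mathrm{pt}\}$ in the boundary of the $i$-th copy. Attach $1$-handles to obtain a manifold $M'$ with connected boundary. Then $\rH^4(M')=A$, and a class in $\rH^2(M')$ is given by arbitrary integer values on the spheres $S_t,S'_t,C_i$.

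Let $e_1,\ldots,e_r$ be the standard basis of $\Lambda$. Joining $S_t$ and $S'_t$ by disjoint tubes to parallel copies of the $C_i$, we represent the classes
\[
[S_t]-\sum_i\ell_t(e_i)[C_i],\qquad [S'_t]-\sum_i\ell'_t(e_i)[C_i]
\]
by disjoint embedded spheres in $\partial M'$. They have self-intersection zero, hence trivial normal bundles. Let $M$ be obtained by attaching $3$-handles along them.

This does not change $\rH^4$, and $\rH^2(M)$ is the subgroup of $\rH^2(M')$ vanishing on the attaching spheres. It is thus identified with $\Lambda$: the class $x$ takes the values $x_i$, $\ell_t(x)$, $\ell'_t(x)$ on $C_i$, $S_t$, $S'_t$. The $j$-th component of $x\cup x'$ is
\[
\sum_{t\in T_j}\big(\ell_t(x)\ell'_t(x')+\ell_t(x')\ell'_t(x)\big),
\]
which is the $j$-th component of $\beta(xx')$.
\end{proof}

\subsection{Construction of models}

We use two approximation lemmas, which are proved in Appendix \ref{appendix}.

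\begin{proof}[Proof of Theorem \ref{model}]
Let $M$ be as in Lemma \ref{manifold}, and let $g:M\to X(\bC)$ be given by Proposition \ref{thin}. Choose an element of $\Sym^2\Lambda$ with image $a$. By Lemma \ref{mapToSphere}, its class in $\CH^2(X)$ is $f^*\omega$ for some $f:X\to Q_{4,K}$. The map $fg$ is homotopic to a map $h:M\to Q_4(\bR)=S^4$, and $h^*\omega=a$. We first realize (M1)--(M3) on a variety $W$ of large dimension, together with a map $M\to W(\bR)$ lifting $g$ and $h$.

Lemma \ref{spray} gives a morphism $\sigma:\af^n_K\times Q_{4,K}\to Q_{4,K}$ and a map $t:M\to\bC^n$ with $\sigma(t,fg)=h$. Using Weil restriction, form the affine $\bQ$-scheme
\[
W=\mathrm{R}_{K/\bQ}(\af^n_K\times X)\times_{\mathrm{R}_{K/\bQ}(Q_{4,K})}Q_4,
\]
where the first map is induced by $\sigma\circ(\mathrm{id}\times f)$. The triple $(t,g,h)$ is a map $M\to W(\bR)$. Its image lies in the smooth locus, by the submersivity in Lemma \ref{spray}, and we shrink $W$ away from the non-smooth locus. The projections give $\varphi:W\to Q_4$ and $(\tau,\psi):W_K\to\af^n_K\times X$. The formula $\sigma(u\tau,f\psi)$, for $u\in\af^1$, is a homotopy from $f\psi$ to $\varphi_K$.

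For $\lambda$ in the standard basis, $L_\lambda$ is generated by three sections. The sum of their norms is a section of $\Nm(\psi^*L_\lambda)$ without real zeros. Removing its zero locus keeps $W$ affine and gives (M2).

Suppose that $N=16$, so that $8a=0$. A generator of $\pi_4(B\SO(5))=\bZ$ has $p_1=\pm2\omega$. By Lemma \ref{chern}, the bundle $E_1\oplus\bR^2$ on $S^4$ is eight times a generator, so it is pulled back along a map $S^4\to S^4$ of degree eight. The composite of $h$ with this map is zero on $\rH^4$. It is null-homotopic by Hopf's theorem, so $h^*E_1\oplus\bR^2$ is trivial. The complexification of $h^*E_1$ has $c_1=0$ and $c_2=-16a=0$, so it is trivial too. The map from $M$ therefore lifts to the fiber product over $W$ of two smooth affine $W$-schemes: the frame bundle of $\varphi^*E_1\oplus\cO^2$, and the Weil restriction along $W_K\to W$ of the frame bundle of $\varphi^*E_1$. Replacing $W$ by this product gives (M3).

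Now Lemma \ref{nash} provides a smooth irreducible affine fivefold $Z\to W$ such that $M\to W(\bR)$ factors through $Z(\bR)$ up to homotopy. We pull back all the data to $Z$. Let $Y$ be a simplicial complex of dimension $\leq4$ homotopy equivalent to $M$. Triangulate the intersection of $Z(\bR)$ with a large ball. Simplicial approximation then makes $Y\to M\to Z(\bR)$ semi-algebraic, and we obtain (M4).

Finally, we explain how to find a model. The variety $X$ is computable, and a model is described by finitely many polynomials, matrices and simplices. We can thus enumerate all candidates. The algebraic conditions in (M1)--(M3) are decidable by Gr\"obner bases and primary decomposition. The cohomology ring of $Y$ is computable, and Tarski's algorithm decides whether a semi-algebraic set is the graph of a continuous map $Y\to Z(\bR)$ (see \cite{bpr}). The classes in (M4) are pulled back along semi-algebraic maps from $Y$ to $\bP^2(\bC)$ and to $S^4$. Fix semi-algebraic triangulations of these two spaces. We compute the classes by searching for simplicial approximations on the iterated barycentric subdivisions of $Y$, the star condition being decidable by Tarski's algorithm. Hence we can test each candidate. The search ends because a model exists.
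\end{proof}

\section{Applications to Stiefel Varieties and Vector Bundles}

\subsection{Unimodular rows of length five}

\begin{theorem}\label{StiefelMain}
Theorem \ref{IntroA} holds. Its three conditions are also equivalent to:
\begin{enumerate}
\item[4.] the map $Z(\bR)\to V_1(\af^5)(\bR)$ given by the first row of $\mathbf{A}$ has a continuous lift to $V_3(\af^5)(\bR)$.
\end{enumerate}
\end{theorem}

We first choose the equations. The next lemma is a $2$-adic refinement of R.~M.~Robinson's reduction of rational solvability to homogeneous equations (see \cite[Chapter 7]{matiyasevich}).

\begin{lemma}\label{rational}
From a polynomial $\Phi$ with integer coefficients one can compute a quadratic system with $N=16$ such that:
\begin{enumerate}
\item if $\Phi$ has a rational zero, then $\beta(y^2)=a$ for some $y\in\Lambda$;
\item if $\beta(y^2)=4a$ for some $y\in\Lambda$, then $\Phi$ has a rational zero.
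\end{enumerate}
\end{lemma}

\begin{proof}
Introducing variables for monomials, we replace $\Phi=0$ by an equivalent system of equations of degree $\leq2$ in variables $t_1,\ldots,t_n$. Substituting $t_i=x_i/x_0$ and multiplying by $x_0^2$, we get quadratic forms in $x_0,\ldots,x_n$. We add variables $u,v,b_1,\ldots,b_4$ and the two forms
\[
u^2-17v^2-x_0^2,\qquad u^2-\sum_{i=1}^nx_i^2-\sum_{l=1}^4b_l^2.
\]
Let $q_1,\ldots,q_s$ be all these forms, and put $q_0=u^2$. If $e_u,e_v,e_{b_1}$ denote the basis vectors of $\Lambda$ belonging to the indicated variables, then
\[
\beta(17e_u^2+e_v^2+17e_{b_1}^2)=(34,0,\ldots,0)=a.
\]
So we have a quadratic system.

For (1), let $(t_i)$ be a rational solution. The conic $U^2-17V^2=1$ has the rational points
\[
U=\frac{\tau^2+17}{\tau^2-17},\qquad V=\frac{2\tau}{\tau^2-17}\qquad(\tau\in\bQ).
\]
The number $17$ is a square in both $\bR$ and $\bQ_2$. By weak approximation, we can choose $\tau$ so that $U^2>\sum t_i^2$ and $|U|_2>\max(1,|t_1|_2,\ldots,|t_n|_2)$. Then $|V|_2=|U|_2$. Let $x_0$ be the least common denominator of $U$, $V$ and the $t_i$, and put $u=x_0U$, $v=x_0V$, $x_i=x_0t_i$. The integer $u$ is odd, and Lagrange's theorem provides the integers $b_l$. The resulting vector $y$ is a zero of $q_1,\ldots,q_s$, and $2q_0(y)=2u^2\equiv2\pmod{16}$.

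For (2), the vector $y$ is a zero of $q_1,\ldots,q_s$, and it is non-zero because $4a\neq0$. If $x_0$ were zero, the first added form would give $u=v=0$, and the second would give $y=0$. So $x_0\neq0$, and $(x_i/x_0)$ is a rational solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{StiefelMain}]
We compute a model of the system of Lemma \ref{rational}, and write $E=\varphi^*E_1$. By (M3) we have an isomorphism $\cO^5\cong E\oplus\cO^2$. Let $\mathbf{A}$ be the matrix of the projection to $\cO^2$. Its kernel is $E$, and the kernel of its first row is $E\oplus\cO$. Since $E$ is trivial on $Z_K$, the matrix $\mathbf{A}$ can be completed to an invertible matrix there.

Assume (1). By Lemma \ref{rational} and Proposition \ref{section}, the bundle $E$ has a nowhere vanishing section. As $Z$ is affine, this section spans a direct summand, which gives (2). The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

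Assume (4), and let $V$ be the $\SU(2)$-bundle $\iota^*\varphi^*V_1$ on $Y$. The real bundle $\iota^*E\oplus\bR$ is associated with $V$ through the conjugation action on the quaternions. It therefore has a structure with group $\mathrm{Spin}(4)=\SU(2)\times\SU(2)$ for which both half-spin bundles are $V$. By (4) it has two independent sections. Its structure group thus reduces to $\SO(2)$, and its spin structure reduces to the circle $\mathrm{Spin}(2)$. It follows that $V\cong L\oplus L^{-1}$ for a topological line bundle $L$. For $y=c_1(L)\in\Lambda$, Lemma \ref{chern} and (M4) give
\[
\beta(y^2)=-c_2(V)=4a.
\]
Lemma \ref{rational} now yields (1).
\end{proof}

\subsection{The splitting problem on a fixed variety}

\begin{theorem}\label{SplitMain}
Let $S$ be an infinite recursively enumerable set of primes, and let $c\geq2$ be even. There are a smooth irreducible affine $\bQ$-variety $Z_c$, of dimension $5$ if $c=2$ and $2c+5$ otherwise, and a computable sequence of vector bundles $P_m$ of rank $c+1$ on $Z_c$, such that for every prime $m$:
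\begin{enumerate}
\item if $m\in S$, then $P_m$ has a nowhere vanishing section;
\item if $m\notin S$, then the topological bundle defined by $P_m$ on $Z_c(\bR)$ is not stably isomorphic to a bundle of rank $c$.
\end{enumerate}
\end{theorem}

Again we begin with the equations.

\begin{lemma}\label{integral}
There is a quadratic system with $N=0$ such that for every prime $m$:
\begin{enumerate}
\item if $m\in S$, then $\beta(y^2)=ma$ for some $y\in\Lambda$;
\item if $\beta(y^2)=4ma$ for some $y\in\Lambda$, then $m\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recursively enumerable sets are Diophantine \cite{matiyasevich}. So there is a system of equations of degree $\leq2$, in variables $t_1,t_2,\ldots$, such that $S$ is the set of values of $t_1$ on its integer solutions. We add an equation saying that $t_1-2$ is the sum of the squares of four new variables. Then, for each variable $t$ introduced so far, we add variables $t',t''$ and the equations $t'=t^2$ and $t''=t'^2$. This does not change the set of values of $t_1$. A rational number whose fourth power lies in $\frac14\bZ$ is an integer, so every solution with coordinates in $\frac14\bZ$ is now integral.

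Substituting $t_i=x_i/x_0$ and multiplying by $x_0^2$, we obtain the forms $q_1,\ldots,q_s$. We put $q_0=x_0x_1$. Taking $x_0=1$ proves (1). Applied to two different primes of $S$, this also shows that $a$ lies in the image of $\beta$.

In the situation of (2) we have $x_0x_1=4m$. So $x_0\neq0$, and $(x_i/x_0)$ is a rational solution with $t_1x_0^2=4m$ and $t_1\geq2$. Thus $x_0$ divides $4m$ and $x_0^2\leq2m$. Since $m$ is prime, $x_0$ divides $4$. The solution is therefore integral, and $t_1\in S$. The primes $t_1$ and $m$ differ by a square factor, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SplitMain}]
Fix a model of the system of Lemma \ref{integral}. If $m\in S$, then $\varphi^*E_m$ has a nowhere vanishing section by Proposition \ref{section}. For any $m$, let $E$ be the real bundle $\iota^*\varphi^*E_m$ on $Y$. It has rank three and is pulled back from $S^4$, so its total Stiefel-Whitney class is $1$. By Lemma \ref{chern}, $p_1(E)=16ma$. The groups $\rH^2(Y)$ and $\rH^4(Y)$ are torsion free.

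For $c=2$, we take $Z_2=Z$ and $P_m=\varphi^*E_m$. Suppose that $E$ is stably isomorphic to a plane bundle $F$. Then $F$ is orientable, and its Euler class reduces to $w_2(F)=0$. Write $e(F)=2y$. We obtain
\[
4\beta(y^2)=e(F)^2=p_1(F)=16ma.
\]
Hence $\beta(y^2)=4ma$, and $m\in S$.

For $c=2j\geq4$, let $Z'$ be the $\bQ$-variety of Hermitian idempotents of trace one in $M_{c+1}(K)$. It is a form of $\GL_{c+1}/(\GL_1\times\GL_c)$, so it is smooth, affine and geometrically irreducible of dimension $2c$. Its real locus is $\bP^c(\bC)$. The image of the tautological idempotent is a line bundle on $Z'_K$, whose direct image $T$ is a bundle of rank two on $Z'$. On real points we have $w(T)=1+u$ and $p(T)=1+u^2$, where $u$ generates $\rH^2(\bP^c(\bC))$. We take
\[
Z_c=Z\times Z',\qquad P_m=\varphi^*E_m\oplus T^{\oplus(j-1)}.
\]
Then (1) holds.

Suppose that the pull-back of $P_m$ to $Y\times\bP^c(\bC)$ is stably isomorphic to a bundle $F$ of rank $c$. Since $w(F)=(1+u)^{j-1}$, the bundle $F$ is orientable and its Euler class is even. We write
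\[
e(F)=2\big(y_0u^j+yu^{j-1}+y_4u^{j-2}\big),\qquad y_0\in\rH^0(Y),\ y\in\rH^2(Y),\ y_4\in\rH^4(Y).
\]
The even cohomology of the product is torsion free, so the Whitney formula for Pontryagin classes holds integrally. It gives
\[
e(F)^2=p_j(F)=16ma\,u^{2j-2}.
\]
As $u^{2j}\neq0$, comparing the coefficients of $u^{2j}$ gives $y_0=0$. The coefficients of $u^{2j-2}$ then give $\beta(y^2)=4ma$, and $m\in S$.
\end{proof}

\begin{corollary}\label{SplitCor}
Suppose that $S$ is not recursive. Let $k$ be a formally real field, and let $n>c$. No algorithm decides whether a vector bundle of rank $n$ on $Z_c$ has a trivial summand of rank $n-c$ after extension of scalars to $k$.
\end{corollary}

\begin{proof}
For a prime $m$, consider $P_m\oplus\cO^{n-c-1}$. If $m\in S$, it has such a summand over $\bQ$. Conversely, a splitting over $k$ is defined over a finitely generated $\bQ$-subalgebra of $k$. This subalgebra embeds in a real closed field, so it has a homomorphism to $\bR$ by Tarski's principle. We obtain a splitting over $\bR$, and $m\in S$ by Theorem \ref{SplitMain}. An algorithm would therefore decide membership in $S$.
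\end{proof}

Such sets $S$ exist: take the $e$-th prime for every $e$ in a recursively enumerable set which is not recursive. This completes the proof of Theorem \ref{IntroB}.

\section{Appendix}
\label{appendix}

We prove the two approximation lemmas used for Theorem \ref{model}. The first is an instance of Gromov's method of composed sprays \cite{gromov}.

\begin{lemma}\label{spray}
Let $M$ be a compact space, and let $h',h:M\to Q_4(\bC)$ be homotopic maps. There are a morphism $\sigma:\af^n_K\times Q_{4,K}\to Q_{4,K}$ with $\sigma(0,-)=\mathrm{id}$ and a continuous map $t:M\to\bC^n$ such that, for all $p\in M$, we have $\sigma(t(p),h'(p))=h(p)$ and $\sigma(-,h'(p))$ is submersive at $t(p)$.
\end{lemma}

\begin{proof}
The quadric $Q_{4,K}$ is homogeneous under the split group $\SO_5$. Choose nilpotent elements $\nu_1,\ldots,\nu_{10}$ which span its Lie algebra over $K$. Then $\gamma(b)=\prod_i\exp(b_i\nu_i)$ defines a morphism $\af^{10}_K\to\SO_5$, and $b\mapsto\gamma(b)x$ is submersive at $0$ for every $x\in Q_4(\bC)$. Restrict this map to the Hermitian orthogonal complement of the kernel of its differential. The inverse function theorem gives a continuous function $\kappa$ on a neighborhood of the diagonal of $Q_4(\bC)^2$ such that $\gamma(\kappa(x,x'))x=x'$.

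Subdivide the homotopy into maps $h'=h_0,h_1,\ldots,h_l=h$ so finely that each $t_i=\kappa(h_{i-1},h_i)$ is defined. We take
\[
\sigma(b^1,\ldots,b^{l+1},x)=\gamma(b^{l+1})\cdots\gamma(b^1)x,\qquad t=(t_1,\ldots,t_l,0).
\]
The last factor ensures submersivity.
\end{proof}

The second lemma follows Nash \cite{nash}. We include the proof because we need rational coefficients. We make no claim about the remaining part of the real locus.

\begin{lemma}\label{nash}
Let $M$ be a compact connected smooth manifold of dimension $d$, possibly with boundary. Let $W$ be a smooth affine $\bQ$-scheme, and let $g:M\to W(\bR)$ be continuous. There are a smooth irreducible affine $\bQ$-variety $Z$ of dimension $d$, a morphism $Z\to W$, and a continuous map $M\to Z(\bR)$ whose composite with $Z(\bR)\to W(\bR)$ is homotopic to $g$.
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible. Attach an open collar to $M$, embed the resulting manifold $M^+$ in some $\bR^n$, and replace $g$ up to homotopy by a smooth map defined on $M^+$. Let $\mathrm{Gr}$ be the smooth affine $\bQ$-variety of symmetric idempotent $n\times n$ matrices of trace $n-d$, and let
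\[
T=\{(P,v)\in\mathrm{Gr}\times\af^n\mid Pv=v\}.
\]
For $p\in M^+$, let $P_p$ be the orthogonal projection onto the normal space at $p$. On a tubular neighborhood of $M^+$ we define
\[
G(p+v)=(g(p),P_p,v)\in(W\times T)(\bR),
\]
where $v$ is normal at $p$. On each normal space, $G$ meets the zero section $W\times\mathrm{Gr}$ transversally, and only at $v=0$.

Embed $W\times T$ as a closed subvariety of $\af^l$. Let $\nu\subset(W\times T)\times\af^l$ be the vector bundle spanned by the gradients of its equations, and put $\varepsilon(x,\xi)=x+\xi$. On real points, $\varepsilon:\nu\to\af^l$ is a diffeomorphism from a neighborhood of the zero section onto an open set. Let $\nu_0$ be the restriction of $\nu$ to $W\times\mathrm{Gr}$; it has dimension $l-(n-d)$.

On a compact neighborhood of $M$, approximate $G$ in the $C^1$ topology by a polynomial map $G':\af^n\to\af^l$ with rational coefficients. Set
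\[
Z'=\{(y,\zeta)\in\af^n\times\nu_0\mid G'(y)=\varepsilon(\zeta)\}.
\]
Suppose that the approximation is close enough. For each $p\in M$, the implicit function theorem then gives a unique real point $(y,\zeta)$ of $Z'$ near $(p,(G(p),0))$ with $y-p$ normal to $M^+$ at $p$. This point depends continuously on $p$. The equations have maximal rank there, so $Z'$ is smooth of dimension $d$ at this point. The composite $M\to Z'(\bR)\to W(\bR)$ is close to $g$, hence homotopic to it. We shrink $Z'$ away from the locus where the rank is not maximal, and take for $Z$ the connected component containing the image of $M$.
\end{proof}

\end{document}
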